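\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\LCS}{\textsf{LCS}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hM}{\widehat{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Approximating LCS in Truly Subquadratic Time\\ with a Single Sparsifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest common subsequence (\LCS) of two strings of length $n$ can be computed in quadratic time, and probably not much faster. Rubinstein, Seddighin, Song and Sun proved that an \LCS{} of length $\lambda n$ can be approximated in truly subquadratic time within a factor that depends only on $\lambda$. We give a short, self-contained proof of their theorem. One algorithm, under two settings of its parameters, achieves the following without being told $\lambda$.
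\begin{itemize}
\item Approximation factor $\Omega(\lambda^3)$ in time $\tO(n^{2-7/128})$, for every $\lambda$.
\item Approximation factor $(1-\eps)\lambda^2$ in time $\tO(n^{2-\Omega(\eps^3\lambda^2)})$, for constant $\eps$ and $\lambda$.
\end{itemize}
The original proof builds a separate sparsifier for each guarantee. We show that the simpler of the two gives both. A leave-one-out argument reduces its analysis to a deterministic count, which needs only the Cauchy--Schwarz and H\"older inequalities.
\end{abstract}

\section{Introduction}

We study the longest common subsequence problem (\LCS): given strings $A$ and $B$ of length $n$, find a longest string that can be obtained from each of them by deleting characters. Dynamic programming solves it in time $O(n^2)$. Under the strong exponential time hypothesis, no exact algorithm is \emph{truly subquadratic}, that is, none runs in time $n^{2-\Omega(1)}$~\cite{abw15,bk15}.

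For the related problem of edit distance, constant-factor approximations in truly subquadratic time were found by Boroujeni \textit{et al.}~\cite{beghs18} with a quantum algorithm and by Chakraborty \textit{et al.}~\cite{cdgks18} with a classical one. Andoni~\cite{andoni20} later gave a simple version. All three rely on the triangle inequality, which fails for \LCS. Rubinstein, Seddighin, Song and Sun~\cite{rsss} found an average-case substitute, the \emph{birthday triangle inequality}, and used it to approximate \LCS{} within a factor polynomial in $\lambda=\lcs(A,B)/n$.

We know of no other proof of their full theorem. The linear-time algorithms of~\cite{hsss19,bcd21} lose a polynomial factor. That of Shekel Nosatzki~\cite{nos21} loses $n^{o(1)}$, which beats $\lambda^3$ when $\lambda$ is polynomially small but not when, say, $\lambda=1/\log n$. Mao and Rubinstein~\cite{mr26} achieve the factor $1-\eps$ in time $n^2/2^{\log^{\Omega(1)}n}$, which is not truly subquadratic. A recent preprint~\cite{oai26} gives an almost-linear approximation scheme for edit distance. After padding (see~\cite{bdgk24}), it estimates the length of the \LCS{} within $1-\eps$ when $\lambda$ is constant. This estimate is far better than the one below, but its proof is much longer and it does not cover $\lambda=o(1)$.

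\subsection{Our Results}

We reprove both parts of the main theorem of~\cite{rsss}.

\begin{theorem}[Main Theorem, formally stated as Theorems~\ref{thm:arbitrary} and~\ref{thm:constant}]
Let $A$ and $B$ have length $n$, and let $\lcs(A,B)=\lambda n$. A randomized algorithm finds a common subsequence of length $\Omega(\lambda^3)\cdot\lcs(A,B)$ in truly subquadratic time. For constant $\eps,\lambda>0$, the factor $\Omega(\lambda^3)$ can be replaced by $(1-\eps)\lambda^2$.
\end{theorem}

Our contribution is the proof. As a by-product, the exponent in the first part drops from $39/20$ to $2-7/128<1.946$. The results of~\cite{rsss} on the longest increasing subsequence are separate from their main theorem, and we do not treat them.

\subsection{Preliminaries}

Characters come from an ordered alphabet and are compared in constant time. The notation $\tO$ hides factors polynomial in $\log n$. \emph{With high probability} means with probability $1-O(n^{-C})$, for any prescribed constant $C$. We write $A(x,x']$ for the substring of $A$ at positions $x+1,\dots,x'$.

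A \emph{match} between strings $a$ and $b$ is a pair of positions $(x,y)$ with $a[x]=b[y]$. A \emph{matching} is a set of matches that can be listed so that both coordinates strictly increase. Thus $\lcs(a,b)$ is the largest size of a matching. If $M$ is a matching from $a$ to $w$ and $N$ is a matching from $w$ to $b$, their \emph{product}
\[
MN=\{(x,y):\ (x,z)\in M\text{ and }(z,y)\in N\text{ for some }z\}
\]
is a matching from $a$ to $b$. It is no larger than either factor and can be computed in linear time.

\subsection{Techniques Overview}

\subsubsection{Summary of Previous \LCS{} Techniques}

Following~\cite{beghs18,cdgks18}, the proof in~\cite{rsss} has three steps. Step~0 reduces the problem to comparing short substrings, called windows. Step~1, sparsification, finds a good matching for all but a few pairs of windows. Step~2 samples pairs to detect the exceptions and recomputes their surroundings.

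Steps~0 and~1 are each carried out twice. For constant $\lambda$, the sparsifier connects windows $a$ and $b$ by multiplying matchings along a path $a\to b'\to a'\to b$ through two sampled windows. We call such a product a \emph{detour}. The analysis subsamples the graph of exceptions and shows by concentration that it stays dense. It then finds a biclique by the K\H{o}v\'ari--S\'os--Tur\'an theorem and applies the Blakley--Roy inequality. For arbitrary $\lambda$ there is another family of windows and another sparsifier, which rests on a dedicated data structure and on Tur\'an's theorem.

\subsubsection{One Sparsifier for Both Regimes}

We keep the three steps and the detours, and make three changes.

\paragraph{Detours suffice for every $\lambda$.} Among many sets of density $\theta$, almost every set meets another in density $\theta^2/2$. Applied to the positions of $a$, this gives $\Omega(\lambda^2)$ for the path $b\to a\to b'$. Applied again to the positions of $b'$, it gives $\Omega(\lambda^4)$ for the path $b\to a\to b'\to a'\to b$, whose last three steps form a detour. So the second sparsifier and its data structure are not needed.

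\paragraph{A random pair behaves like a sampled pair.} By symmetry, it is enough to take an array of window pairs and count the entries that have no good detour through the other rows and columns. This question involves no randomness. We use many more rows than columns, so that the pigeonhole principle answers it. This replaces the auxiliary graphs, the subsampling and both extremal theorems.

\paragraph{One grid provides all the windows.} Our window pairs split into classes in which the lengths are fixed, so Step~1 never has to handle mixed lengths. We put every match that we discover into one list and finish with a longest increasing subsequence computation.

\medskip
Several ingredients are borrowed. Claim~\ref{claim:biclique} is a streamlined form of the biclique lemma in~\cite[Section~3.1]{rsss}, with the walk inequality of~\cite{awm60} in place of Blakley--Roy. The count that follows it is the easy, unbalanced case of the argument in~\cite{kst54}. Lemma~\ref{lem:birthday} is the second-moment argument behind the Johnson bound~\cite{joh62}, and its first application corresponds to the correlated-pair lemma in~\cite[Section~3.2]{rsss}. The treatment of very small $\lambda$ and the final use of convexity also follow~\cite{rsss}, and the idea of Step~2 is from~\cite{cdgks18}. Leave-one-out arguments are standard in learning theory and geometric sampling~\cite{hlw94,gw01}, as are portals in geometric approximation~\cite{arora98}. We prove each of these ingredients in the form that we need.

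\section{Organization of the Paper}\label{sec:org}

Sections~\ref{sec:step1}, \ref{sec:step0} and~\ref{sec:step2} present Steps~1, 0 and~2. Here we state their combined guarantee and derive the two theorems from it.

The algorithm takes two positive integers, an accuracy $q$ and a speed-up $h$. We use it in two settings, where $0<\eps<1$:
\[
\begin{array}{l|cccc}
 & m & c & t & K\\ \hline
\text{arbitrary }\lambda & 4 & 1/8 & 2 & 6q^2\\
\text{constant }\lambda & 3 & 1-\eps & \lceil 2q^2/\eps\rceil & q(t+1)
\end{array}
\]
In both settings we put
\[
r=qh,\qquad s=Kr^2,\qquad u=s^t,\qquad k=hu .
\]
Step~0 cuts each string into $k$ blocks. Step~1 samples about $u$ windows of $A$ and $s$ windows of $B$. Step~2 works with groups of $r$ consecutive blocks.

\begin{lemma}[guarantee of the three steps]\label{lem:main}
In either setting, suppose that $n\ge h^2s^{2t+1}$. There is an algorithm that outputs a common subsequence of $A$ and $B$ in time $\tO(q^2n^2/h)$. If $\lambda\ge 15/q$, then with high probability its length is at least $c\,(\lambda-15/q)^m\,n$.
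\end{lemma}

\begin{theorem}\label{thm:arbitrary}
Let $|A|=|B|=n$ and $\lcs(A,B)=\lambda n$, where $\lambda$ is unknown. In time $\tO(n^{2-7/128})$ we can find a common subsequence that has length $\Omega(\lambda^4n)$ with high probability.
\end{theorem}

\begin{proof}
We may assume that $n\ge 6^5$. Let $q=\lfloor (n/6^5)^{1/128}\rfloor$. We compute three candidates, each in time $\tO(n^2/q^7)$, and return the longest.

First, apply Lemma~\ref{lem:main} in the setting for arbitrary $\lambda$ with $h=q^9$. This is allowed because $s=6q^{22}$ and $h^2s^5=6^5q^{128}\le n$. If $\lambda\ge 30/q$, the result has length at least $\lambda^4n/128$ with high probability.

Second, form $A'$ by keeping each character of $A$ independently with probability $q^{-3}$. If $|A'|\le 2n/q^3$, use Lemma~\ref{lem:short} to find a common subsequence of length $\min\{\lcs(A',B),\lceil n/q^4\rceil\}$. Suppose that $n^{-1/4}\le\lambda<30/q$. A fixed optimal matching keeps $\lambda n/q^3\ge\sqrt n$ matches in expectation. By the Chernoff bound, with high probability it keeps at least half that many and $|A'|\le 2n/q^3$. The result then has length at least $\min\{\lambda n/(2q^3),\,n/q^4\}=\Omega(\lambda^4n)$.

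Third, find a single match, if there is one, by sorting. This suffices when $\lambda<n^{-1/4}$.
\end{proof}

\begin{theorem}\label{thm:constant}
Let $|A|=|B|=n$ and $\lcs(A,B)=\lambda n$, where $\lambda>0$ is an unknown constant, and let $0<\eps<1$ be a constant. With high probability we can find a common subsequence of length at least $(1-\eps)\lambda^3n$ in time $\tO(n^{2-\Omega(\eps^3\lambda^2)})$.
\end{theorem}

\begin{proof}
It suffices to reach length $(1-\eps)^4\lambda^3n$ and then replace $\eps$ by $\eps/4$. For $\mu=1,\frac12,\frac14,\dots$, apply Lemma~\ref{lem:main} in the setting for constant $\lambda$, with $q=\lceil 15/(\eps\mu)\rceil$ and the largest $h$ such that
\[
h^2s^{2t+1}=(Kq^2)^{2t+1}h^{4t+4}\le n .
\]
If there is no such $h$, solve the instance exactly and stop. Otherwise, stop as soon as an output has length at least $(1-\eps)^4\mu^3n$.

If we stop while $\mu>\lambda$, the output is long enough. In the first round with $\mu\le\lambda$ we have $15/q\le\eps\lambda$. So with high probability that round returns length at least $(1-\eps)^4\lambda^3n$, and we stop. Up to this point there are $O(1)$ rounds, all with $\mu>\lambda/2$. In each of them $q$ and $K$ are constants, $t=O(\eps^{-3}\lambda^{-2})$, and the time is $\tO(n^{2-1/(4t+4)})$.
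\end{proof}

\section{\LCS{} Step 1: Sparsification via Leave-One-Out}\label{sec:step1}

Let $g$ be a positive integer and let $d=qg$. In this section $W_A$ is a list of $k$ strings of length $\alpha$, and $W_B$ is a list of $k$ strings of length $\beta$, where $1\le\alpha,\beta\le d$. We call these strings \emph{windows}.

For $a\in W_A$ and $b\in W_B$, let $\ell(a,b)$ be $\lcs(a,b)$ rounded down to a multiple of $g$. Let $M_{ab}$ consist of the first $\ell(a,b)$ matches of the optimal matching found by the usual deterministic dynamic program, and let $M_{ba}$ be $M_{ab}$ with its coordinates swapped. The \emph{target} of the pair is
\[
\tau(a,b)=\frac{c\,\ell(a,b)^m}{|a|^{m-2}\,|b|}\ \le\ \ell(a,b).
\]

\begin{algorithm}[ht]
\caption{Sparsification}\label{alg:sparsify}
\begin{algorithmic}[1]
\State Draw $u-1$ \emph{pivots} from $W_A$ and $s-1$ pivots from $W_B$, uniformly and independently.
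\State Compute $M_{ab}$ for every $(a,b)\in W_A\times W_B$ in which $a$ or $b$ is a pivot.
\For{$(a,b)\in W_A\times W_B$}
\State $\hM_{ab}\gets$ the largest \emph{detour} $M_{ab'}M_{b'a'}M_{a'b}$ over all pivots $a'\in W_A$ and $b'\in W_B$
\EndFor
\end{algorithmic}
\end{algorithm}

We say that Algorithm~\ref{alg:sparsify} \emph{misses} the pair $(a,b)$ if $|\hM_{ab}|<\tau(a,b)$. To count the missed pairs we use a deterministic analogue of this notion.

\begin{definition}[stranded entry]
An \emph{array} consists of rows $a_1,\dots,a_u\in W_A$ and columns $b_1,\dots,b_s\in W_B$, with repetitions allowed. Write $D(i,j;i',j')=M_{a_ib_{j'}}M_{b_{j'}a_{i'}}M_{a_{i'}b_j}$. The entry $(i,j)$ has \emph{value} $\ell(a_i,b_j)$. It is \emph{stranded} if
\[
|D(i,j;i',j')|<\tau(a_i,b_j)\qquad\text{for all } i'\ne i \text{ and } j'\ne j .
\]
\end{definition}

Since $u,s\ge2$, a stranded entry has a positive target. Its value is therefore one of $g,2g,\dots,qg$.

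\begin{lemma}[few stranded entries]\label{lem:array}
In either setting, every array has at most $Ku$ stranded entries.
\end{lemma}

The next two subsections prove this lemma. It gives the guarantee of Step~1 at once.

\begin{theorem}[sparsification]\label{thm:sparsify}
Algorithm~\ref{alg:sparsify} runs in time $O(ukd^2+usk^2d)$ and misses at most $k^2/r^2$ pairs in expectation.
\end{theorem}

\begin{proof}
The algorithm runs at most $2uk$ dynamic programs and computes at most $usk^2$ detours. This gives the running time.

Let $\rho$ be the expected fraction of pairs that are missed. Draw all the rows and columns of an array uniformly and independently, and fix an entry $(i,j)$. The other rows and columns are distributed as the pivots, and $(a_i,b_j)$ is a uniform pair independent of them. So the entry is stranded with probability exactly $\rho$. Lemma~\ref{lem:array} now gives $\rho us\le Ku$, that is, $\rho\le K/s=1/r^2$.
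\end{proof}

\subsection{Stranded entries for constant $\lambda$ (Step 1 of Theorem~\ref{thm:constant})}

In this setting an entry of value $\ell$ has target $(1-\eps)\ell^3/(\alpha\beta)$, and $t\ge 2q^2/\eps$.

\begin{claim}[no stranded biclique]\label{claim:biclique}
There are no $t$ rows and $t$ columns whose $t^2$ entries are all stranded and all have the same value.
\end{claim}

\begin{proof}
Suppose that there are, with common value $\ell\ge d/q$, and put $\gamma=\ell^3/(\alpha\beta)$. Form a bipartite graph with $\alpha$ vertices for each of these rows and $\beta$ vertices for each of these columns, one per position. Its edges are the $t^2\ell$ matches of the matchings $M_{a_ib_j}$.

The number of three-edge walks that start on the row side is $P=\sum_{xy}\deg(x)\deg(y)$. Here the sum runs over the edges, with $x$ on the row side. By H\"older's inequality,
\[
(t^2\ell)^3\le \Big(\sum_{xy}\deg(x)\deg(y)\Big)\Big(\sum_{xy}\frac1{\deg(x)}\Big)\Big(\sum_{xy}\frac1{\deg(y)}\Big)\le P\cdot t\alpha\cdot t\beta .
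\]
Hence $P\ge t^4\gamma$.

Now group the walks by the row $i$, column $j'$, row $i'$ and column $j$ that they visit. This writes $P$ as a sum of $t^4$ terms $|D(i,j;i',j')|$. Each term with $i'\ne i$ and $j'\ne j$ is less than $(1-\eps)\gamma$. There are at most $2t^3$ other terms, and each is at most $\ell\le q^2\gamma$. So $P<(1-\eps)t^4\gamma+2t^3q^2\gamma\le t^4\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:array} for constant $\lambda$]
Fix one of the $q$ possible values. In each row, split the stranded entries of this value into groups of $t$, leaving fewer than $t$ over. By Claim~\ref{claim:biclique}, each set of $t$ columns forms a group in at most $t-1$ rows. So the number of stranded entries of this value is at most $tu+t(t-1)\binom st\le tu+s^t=(t+1)u$. Summing over the values gives $q(t+1)u=Ku$.
\end{proof}

\subsection{Stranded entries for arbitrary $\lambda$ (Step 1 of Theorem~\ref{thm:arbitrary})}

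In this setting an entry of value $\ell$ has target $\ell^4/(8\alpha^2\beta)$, and $u=s^2$. We use the following form of the birthday paradox twice.

\begin{lemma}[isolated sets]\label{lem:birthday}
Let $X_1,\dots,X_N$ be subsets of a nonempty finite set $U$. Call $X_i$ \emph{isolated} if $|X_i\cap X_j|<|X_i|^2/(2|U|)$ for all $j\ne i$. Then the isolated sets have total size at most $2|U|$.
\end{lemma}

\begin{proof}
Discard the sets that are not isolated. Let $\sigma$ be the total size of the rest, and let $n_x$ be the number of them that contain $x$. For $i\ne j$, the definition applied to the smaller of $X_i$ and $X_j$ gives $|X_i\cap X_j|\le|X_i||X_j|/(2|U|)$. By the Cauchy--Schwarz inequality,
\[
\frac{\sigma^2}{|U|}\le\sum_{x\in U}n_x^2=\sum_{i,j}|X_i\cap X_j|\le\sigma+\frac{\sigma^2}{2|U|}.
\]
Hence $\sigma\le2|U|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:array} for arbitrary $\lambda$]
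Fix a row $i$, and let $S_j$ be the set of positions of $a_i$ used by $M_{a_ib_j}$. Apply Lemma~\ref{lem:birthday} to $S_1,\dots,S_s$. A stranded entry $(i,j)$ has $|S_j|\ge g$, so $S_j$ is isolated for at most $2\alpha/g\le 2q$ stranded entries of the row. For every other stranded entry $(i,j)$ there is a column $j'\ne j$ with
\begin{equation}\label{eq:first}
|M_{b_{j'}a_i}M_{a_ib_j}|=|S_j\cap S_{j'}|\ge\frac{\ell(a_i,b_j)^2}{2\alpha}\ge\frac{d}{2q^2}.
\end{equation}
Charge the entry to one such ordered pair $(j,j')$.

Now fix $(j,j')$, and let $T_i$ be the set of positions of $b_{j'}$ used by $M_{b_{j'}a_i}M_{a_ib_j}$. A position in $T_i\cap T_{i'}$ is matched into $a_i$, and it is also matched through $a_{i'}$ into $b_j$. So each such position gives a different match of $D(i,j;i',j')$. If $(i,j)$ is charged to $(j,j')$, then for all $i'\ne i$,
\[
|T_i\cap T_{i'}|\le|D(i,j;i',j')|<\frac{\ell(a_i,b_j)^4}{8\alpha^2\beta}\le\frac{|T_i|^2}{2\beta},
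\]
where the last step uses~\eqref{eq:first}. Thus $T_i$ is isolated among $T_1,\dots,T_u$, and $|T_i|\ge d/(2q^2)$. By Lemma~\ref{lem:birthday}, at most $4q^2$ entries are charged to $(j,j')$.

In total, at most $2qu+4q^2s^2\le 6q^2u=Ku$ entries are stranded.
\end{proof}

\section{\LCS{} Step 0: Windows from Portals}\label{sec:step0}

Assume that $n=kd$, where $d=qg$ as before; we arrange this by padding in Section~\ref{sec:step2}. Divide the square $[0,n]^2$ into $k\times k$ closed \emph{boxes} of side $d$. The \emph{portals} of a box are the $4q$ points of its boundary whose coordinates are both multiples of $g$.

\begin{definition}[window pairs]
Two portals $(x,y)$ and $(x',y')$ of one box, with $x<x'$ and $y<y'$, define the \emph{window pair} $(A(x,x'],B(y,y'])$ of that box. Its \emph{shape} is the location of the two portals relative to the box. A \emph{chain} is a sequence of window pairs in which each window ends before the corresponding window of the next pair begins.
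\end{definition}

There are at most $16q^2$ shapes. For a fixed shape, the $A$-window of box $(i,j)$ depends only on $i$ and its $B$-window depends only on $j$. Their lengths depend on neither. So the window pairs of one shape form a product $W_A\times W_B$ of the kind treated in Section~\ref{sec:step1}.

\begin{lemma}[a near-optimal chain]\label{lem:chain}
Some chain satisfies $\sum\ell(a,b)\ge\lcs(A,B)-6n/q$, where the sum runs over its pairs.
\end{lemma}

\begin{proof}
Draw an optimal matching as a path from $(0,0)$ to $(n,n)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$, whose diagonal steps end at the matches. Cut the path where it first reaches each of the lines $x=id$ and $y=id$, for $1\le i\le k$. This gives at most $2k$ pieces. Each lies in one box and has both endpoints on the boundary of that box.

Round the coordinates of all the endpoints down to multiples of $g$. They become portals of the same boxes and remain in order. So the pieces define a chain, once we drop those with an empty window. The windows of a piece contain all its matches, except those that use one of the fewer than $g$ positions cut from the end of either window. Rounding $\lcs(a,b)$ down to $\ell(a,b)$ loses less than $g$ more. The total loss is at most $2k\cdot3g=6n/q$.
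\end{proof}

\section{\LCS{} Step 2: Nearby Searching in Cells}\label{sec:step2}

Group the boxes into square \emph{cells} of $r\times r$ boxes; note that $r$ divides $k$. Random tests are likely to expose a cell with many missed pairs, and we then list all the matches of that cell. Algorithm~\ref{alg:main} is the complete procedure.

\begin{algorithm}[ht]
\caption{Approximating \LCS}\label{alg:main}
\begin{algorithmic}[1]
\State $E\gets$ the empty list
\For{each shape}
\State Run Algorithm~\ref{alg:sparsify} on the windows of this shape.
\For{each window pair $(a,b)$ of this shape}
\State Add the matches of $\hM_{ab}$ to $E$, as matches between $A$ and $B$.
\State Independently with probability $1/h$, compute $\ell(a,b)$, and if the pair was missed, \emph{mark} its cell.
\EndFor
\EndFor
\For{each marked cell $[x,x+rd]\times[y,y+rd]$}
\State Add all the matches between $A(x,x+rd]$ and $B(y,y+rd]$ to $E$.
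\EndFor
\State \Return a largest matching contained in $E$ \Comment{Lemma~\ref{lem:lis}}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $g=\lceil n/(kq)\rceil$ and $d=qg$. The hypothesis says that $n/k\ge hus$, so $d\ge hus$. Pad $A$ and $B$ to length $kd$, using a different new character for each. Since $n/k\ge s\ge q^2$, this adds fewer than $kq\le n/q$ characters to each string and lowers $\lambda$ by at most $1/q$. We may therefore assume that $n=kd$, and aim for length $c(\lambda-14/q)^mn$ when $\lambda\ge14/q$.

\medskip\noindent\textbf{Approximation factor:}
Call a window pair \emph{lost} if it is missed and its cell is never marked. Condition on the pivots of all the shapes. A cell with $z$ missed pairs stays unmarked with probability $(1-1/h)^z$. So it contains at most $ze^{-z/h}\le h$ lost pairs in expectation.

Fix the chain of Lemma~\ref{lem:chain}. Both coordinates are monotone along it, so its pairs lie in at most $2k/r$ cells. The expected contribution of its lost pairs to $\sum\ell(a,b)$ is therefore at most $(2k/r)\cdot h\cdot d=2n/q$. Let $G$ be the set of its pairs that are not lost. By Markov's inequality, with probability at least $3/4$,
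\[
\sum_{(a,b)\in G}\ell(a,b)\ge\lambda n-\frac{6n}q-\frac{8n}q=\Big(\lambda-\frac{14}q\Big)n .
\]

For each $(a,b)\in G$, the list $E$ contains a matching between $a$ and $b$ of size at least $\tau(a,b)$. It is $\hM_{ab}$ if the pair is not missed, and $M_{ab}$ if its cell is marked. Since $G$ is part of a chain, the union of these matchings is a matching between $A$ and $B$. So the output has size at least $\sum_G\tau(a,b)$. By H\"older's inequality,
\[
\Big(\sum_G\ell(a,b)\Big)^m\le\Big(\sum_G\frac{\ell(a,b)^m}{|a|^{m-2}|b|}\Big)\Big(\sum_G|a|\Big)^{m-2}\Big(\sum_G|b|\Big)\le\frac{n^{m-1}}{c}\sum_G\tau(a,b).
\]
Thus, with probability at least $3/4$, the output has size at least $c(\lambda-14/q)^mn$.

\medskip\noindent\textbf{Runtime:}
Consider one shape. By Theorem~\ref{thm:sparsify}, Step~1 takes time $O(ukd^2+usk^2d)$. This is $O(n^2/h)$ because $u=k/h$ and $us\le d/h$. The tests take expected time $O(k^2d^2/h)=O(n^2/h)$. By the same theorem they mark at most $k^2/(r^2h)$ cells in expectation. Each marked cell costs $O(r^2d^2)$, which again gives $O(n^2/h)$. There are $O(q^2)$ shapes, and the last line of the algorithm adds a logarithmic factor. So the expected time is $\tO(q^2n^2/h)$.

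Abort a run that exceeds four times this bound. A run then finishes with a long enough output with probability at least $1/2$. Return the best output of $O(\log n)$ independent runs, or the empty subsequence if none finishes.
\end{proof}

\appendix
\section{Algorithmic Tools}

We recall the two classical routines used above.

\begin{lemma}[\cite{hs77}]\label{lem:lis}
Given a list $E$ of matches, a largest matching contained in $E$ can be found in time $O(|E|\log(|E|+1))$.
\end{lemma}

\begin{proof}
Sort the matches $(x,y)$ by increasing $x$, breaking ties by decreasing $y$. Matchings then correspond to strictly increasing subsequences of the list of $y$-coordinates. To find a longest one, scan the list and store, for each length, the smallest last element of an increasing subsequence of that length. Each element needs one binary search, and back pointers recover the solution.
\end{proof}

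\begin{lemma}[see \cite{hir77} and {\cite[Appendix~A]{rsss}}]\label{lem:short}
Given strings $A'$ and $B$ with $|B|=n$, and an integer $z\ge1$, a common subsequence of length $\min\{\lcs(A',B),z\}$ can be found in time $\tO(n+z|A'|)$.
\end{lemma}

\begin{proof}
For $0\le i\le|A'|$ and $0\le j\le z$, let $F(i,j)$ be the least $y$ with $\lcs(A'(0,i],B(0,y])\ge j$, or $\infty$ if there is none. Then $F(i,0)=0$, and $F(0,j)=\infty$ for $j\ge1$. For $i,j\ge1$, the value $F(i,j)$ is the smaller of $F(i-1,j)$ and the position of the first occurrence of $A'[i]$ in $B$ after position $F(i-1,j-1)$, if there is one. Once the pairs $(B[y],y)$ are sorted, one binary search finds this occurrence. Trace back from the largest $j$ for which $F(|A'|,j)$ is finite.
\end{proof}

\end{document}
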